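# Optimal Synchronization without Growing Transients in Sparse Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nishikawa and Motter showed that a network has maximum synchronizability and minimum synchronization cost exactly when its nonzero Laplacian eigenvalues coincide. This condition does not control transients, and optimal sparse networks are often regarded as fragile. We show that exact optimality is compatible with stability bounds that do not depend on the network size $n$. For every $d\ge2$, every $\rho>1/\sqrt d$, and all large $n$, we construct an unweighted optimal network with in-degree at most $d$ and out-degree at most $d+1$, in which $r$ rounds of input averaging multiply the norm of any synchronization error by at most $K\rho^r$. The constant $K$ is independent of $n$. The value $1/\sqrt d$ cannot be lowered in any family of networks with in-degree at most $d$ and without hubs, whether optimal or not. As a consequence, we obtain exact thresholds for size-independent synchronization of chaotic maps and flows, and we show that optimal networks realize these thresholds.

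*Key words:* complex networks, synchronization, optimization, non-normality, expanders

## 1. Introduction

The master stability function [1] reduces the stability of synchronization to a condition on the eigenvalues of the network Laplacian $L$. Nishikawa and Motter [2] extended this reduction to non-diagonalizable Laplacians. They proved that the networks satisfying
$$0=\lambda_1<\lambda_2=\cdots=\lambda_n=\lambda \tag{1}$$
are precisely those with the widest range of stable coupling strengths, and also those with the lowest coupling cost. These networks are called *optimal*. Later work treated unweighted networks with a given number of links [3,4] and networks with banded Laplacians [5].

Reference [2] left open how optimal networks respond to structural and dynamical perturbations. The difficulty is that a diagonalizable optimal network must have a node that drives all the others. Sparse optimal networks without hubs have large Jordan blocks instead. These have been associated with slow convergence in experiments [6] and simulations [7], and with sensitivity of the spectrum to link weights [8]. Muolo et al. [9] argued that non-normality imposes a trade-off on optimality, an interpretation contested in Refs. [10,11]. Optimal networks have since been ranked by their pseudospectra [12], and the size of their largest Jordan block has been minimized under bandwidth constraints [5]. To our knowledge, no family of optimal networks of bounded degree has been shown to keep the transients of chaotic oscillators bounded as $n\to\infty$.

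A similar gap exists in spectral graph theory [13]. De Bruijn digraphs satisfy (1), but some errors survive about $\log_d n$ rounds of averaging undiminished. The almost-normal Ramanujan digraphs of Refs. [13,14] contract errors at the rate $1/\sqrt d$ uniformly in $n$. However, Parzanchevski [13] proved that the nontrivial adjacency eigenvalues of any almost-normal $d$-regular family reach modulus $\sqrt d-o(1)$, which rules out (1).

Here we obtain both properties in the same network. Our main result, Theorem 9, gives networks that satisfy (1) exactly and have a size-independent contraction rate arbitrarily close to $1/\sqrt d$. Theorem 3 shows that this is the best possible rate, even if (1) is dropped and arbitrary weights are allowed. For example, chaotic maps with Lyapunov exponent $\Lambda_0$ can be synchronized uniformly in $n$, with $d\ge2$ inputs per node and no hubs, if and only if $d>e^{2\Lambda_0}$. Whenever this is possible, it is possible on optimal networks.

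The constructions draw on the towers of signings of Bilu and Linial [15], the interlacing method of Marcus, Spielman, and Srivastava [16,17], and the idea of markers from symbolic dynamics [18]. The new elements are a way of combining signings with a shift register so that (1) holds exactly, and a signing lemma that controls all powers of a directed adjacency matrix at once.

Section 2 develops the stability criterion, and Section 3 poses the optimization problems. Section 4 proves the lower bounds. Section 5 gives a simple construction with small constants. Sections 6 and 7 give the sharp construction, and Section 8 discusses what remains open.

## 2. Size-Independent Master Stability Analysis

We study the system
$$\dot{\mathbf x}_i=\mathbf F(\mathbf x_i)-\sigma\sum_{j=1}^nL_{ij}\mathbf H(\mathbf x_j),\qquad i=1,\dots,n, \tag{2}$$
and its analog for maps, in which the left side is $\mathbf x_i(t+1)$. Here $\sigma>0$, the rows of $L$ sum to zero, and $-L_{ij}\ge0$ is the weight of the link from $j$ to $i\ne j$. The in-degree of a node is its number of inputs, and $L_{ii}$ is its input strength. We assume that $D\mathbf F$ and $D\mathbf H$ are bounded along the synchronous trajectory $\mathbf s(t)$. All norms are Euclidean norms or the corresponding operator norms.

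Let $\Phi(\alpha,t)$ be the fundamental matrix of $\dot{\mathbf y}=[D\mathbf F(\mathbf s)-\alpha D\mathbf H(\mathbf s)]\mathbf y$, or of its discrete analog. It is an entire function of $\alpha$, say $\Phi(\alpha,t)=\sum_r\alpha^rc_r(t)$. The master stability function and the stability region are
$$\Lambda(\alpha)=\limsup_{t\to\infty}\frac1t\ln\|\Phi(\alpha,t)\|,\qquad \mathcal R=\{\alpha\in\mathbb C\mid\Lambda(\alpha)<0\}.$$

Let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$, where $\mathbf 1=(1,\dots,1)^T$. For a matrix $Y$ with constant row sums, write $\bar Y$ for the restriction of $\Pi Y$ to $\mathbf 1^\perp$. Since $\Pi Y=\Pi Y\Pi$, the map $Y\mapsto\bar Y$ respects sums and products. The eigenvalues of $\bar L$ are $\lambda_2,\dots,\lambda_n$. In the linearization of (2), the deviation of the oscillators from their mean is propagated by
$$\Phi(\sigma\bar L,t)=\sum_r(\sigma\bar L)^r\otimes c_r(t).$$

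**Definition 1.** A *family* is a sequence of Laplacians $L_n$, given for infinitely many sizes $n$, with $\sup_n\|L_n\|<\infty$. It is *uniformly stable* at $\sigma$ if there are $K,\gamma>0$ such that $\|\Phi(\sigma\bar L_n,t)\|\le Ke^{-\gamma t}$ for all $n$ and all $t\ge0$.

The bound on $\|L_n\|$ is our precise form of the absence of hubs. It holds whenever the input and output strengths of the nodes are bounded, and it fails for stars with unit weights.

Define the *uniform spectrum* of a family by
$$\Sigma=\Big\{z\in\mathbb C\ \Big|\ \sup_n\|(z-\bar L_n)^{-1}\|=\infty\Big\},$$
where the norm is taken to be infinite at an eigenvalue. This is the spectrum of the sequence $(\bar L_n)$ in the Banach algebra of bounded matrix sequences. It is therefore compact, and the spectral mapping theorem and the spectral radius formula give
$$\max_{z\in\Sigma}|f(z)|=\lim_{r\to\infty}\ \sup_n\|f(\bar L_n)^r\|^{1/r} \tag{3}$$
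for every entire function $f$. The following criterion adapts standard pseudospectral arguments [19] to Eq. (2).

**Theorem 2.** *If a family is uniformly stable at $\sigma$, then $\sigma\Sigma\subset\mathcal R$. Conversely, suppose that $\sigma\Sigma$ lies in the interior of $\mathcal R$. Then there is $\delta>0$ such that every family $L'_n$ with $\sup_n\|L_n'-L_n\|\le\delta$, including $L_n$ itself, is uniformly stable at $\sigma$.*

**Proof.** Let $z\in\Sigma$ and fix $t$. There are unit vectors $v\in\mathbf 1^\perp$, for suitable $n$, with $\|(\bar L_n-z)v\|$ arbitrarily small. Write $\Phi(\sigma\zeta,t)-\Phi(\sigma z,t)=\Psi(\zeta)(\zeta-z)$ with $\Psi$ entire. The matrices $\Psi(\bar L_n)$ are bounded uniformly in $n$. Applying $\Phi(\sigma\bar L_n,t)$ to vectors $v\otimes\mathbf y$ therefore shows that uniform stability implies $\|\Phi(\sigma z,t)\|\le Ke^{-\gamma t}$. Since $t$ was arbitrary, $\sigma z\in\mathcal R$.

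For the converse, we first show that the decay of $\Phi(\alpha,t)$ is locally uniform in $\alpha$. The functions $u_t(\alpha)=t^{-1}\ln\|\Phi(\alpha,t)\|$ are subharmonic, and they are bounded above on compact sets uniformly in $t\ge1$. Take a closed disc in $\mathcal R$, and let $\langle\cdot\rangle$ denote the average over its boundary. On the concentric disc of half the radius, the Poisson kernel lies between $1/3$ and $3$, so
$$u_t(\alpha)\le3\langle u_t^+\rangle-\tfrac13\langle u_t^-\rangle .$$
Since $\Lambda<0$ on the boundary, dominated convergence gives $\langle u_t^+\rangle\to0$, and Fatou's lemma gives $\liminf\langle u_t^-\rangle>0$. Hence a bound $\|\Phi(\alpha,t)\|\le K_0e^{-\gamma t}$ holds on each compact subset of the interior of $\mathcal R$.

Choose a contour $\Gamma$ in this interior, possibly with several components, that avoids $\sigma\Sigma$ and winds once around each of its points. On $\Gamma$, the resolvents of all the $\sigma\bar L_n$ are bounded by some $M$. If $\sigma\|L'_n-L_n\|\le1/(2M)$, they stay bounded by $2M$ along the segment from $L_n$ to $L_n'$, so no eigenvalue crosses $\Gamma$. The formula
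$$\Phi(\sigma\bar L_n',t)=\frac1{2\pi i}\oint_\Gamma(\alpha-\sigma\bar L'_n)^{-1}\otimes\Phi(\alpha,t)\,d\alpha$$
then gives uniform stability. $\square$

Thus a single condition on $\Sigma$ controls both dynamical and structural perturbations.

## 3. Optimization Problems

Let $\alpha_1$ and $\alpha_2$ be the infimum and supremum of $\mathrm{Re}\,\alpha$ over $\mathcal R$. Suppose for the moment that $\mathcal R$ is convex and $0<\alpha_1<\alpha_2<\infty$. For a network that is stable when $\sigma_{\min}<\sigma<\sigma_{\max}$, Ref. [2] proves that the synchronizability $S$ and the cost $C$ satisfy
$$S=\frac{\sigma_{\max}}{\sigma_{\min}}\le\frac{\alpha_2}{\alpha_1},\qquad C=\sigma_{\min}\operatorname{tr}L\ge\alpha_1(n-1), \tag{4}$$
with equality under (1). These statements concern the limit $t\to\infty$ at fixed $n$. We ask two stronger questions:

- Can optimal networks of bounded degree approach the bounds (4) with *uniform* stability?
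- Given a bound $d$ on the in-degree, when is uniform stability possible, and is anything lost by also imposing (1)?

By Theorem 2, both are questions about how small $\Sigma$ can be. They cannot be answered by bounding the Jordan blocks. If an optimal network has blocks of size at most $k$, then $(I-L/\lambda)^k$ has identical nonzero rows, so some node reaches every other node within $k$ links. For bounded out-degree, $k$ is thus at least of order $\log n$.

## 4. Limits Imposed by the Degree

Although the eigenvalues can collapse to a point, the uniform spectrum cannot. Part (i) below is a bound of Alon–Boppana type, in the spirit of the one for regular digraphs in Ref. [13].

**Theorem 3.** *Consider a family with in-degrees at most $d\ge2$ and input strengths at most $\mu>0$.*

*(i) For every $c\ne0$, there is $z\in\Sigma$ with $|1-z/c|\ge1/\sqrt d$.*

*(ii) There is $z\in\Sigma$ with $\mathrm{Re}\,z\le\mu(1-1/\sqrt d)$.*

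*(iii) If every network in the family has a node without input, then $0\in\Sigma$.*

**Proof.** Fix $r$ and a node $i$. Let $v$ be the indicator vector of the nodes from which $i$ can be reached by at most $r$ links, so that $\|v\|^2\le d^{r+1}$. Let $Y=f(L_n)^r$ for an entire function $f$. The mean of the entries of $Yv$ has modulus at most $\|Y\|\|v\|/\sqrt n$, which tends to zero. Looking at the $i$th entry of $\bar Y\Pi v=\Pi Yv$, we find
$$\|\bar Y\|\ge d^{-(r+1)/2}\,|(Yv)_i|-o(1)\qquad(n\to\infty). \tag{5}$$

For (i), take $f(z)=1-z/c$. Row $i$ of $Y$ sums to one and is supported where $v=1$. So $(Yv)_i=1$, and (3) and (5) give the claim.

For (ii), take $f(z)=e^{-\sqrt d\,z/\mu}$. The matrix $P=I-L_n/\mu$ is stochastic, and $Y=e^{-r\sqrt d}\sum_j(r\sqrt d)^jP^j/j!$. Keeping only the term $j=r$ gives $(Yv)_i\ge e^{-r\sqrt d}(r\sqrt d)^r/r!$. By (3), (5), and Stirling's formula, $\max_\Sigma|f|\ge e^{1-\sqrt d}$, which is the claim.

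For (iii), let $e_i$ be the coordinate vector of the node without input. Then $L_n^Te_i=0$, so $\|L_n^T\Pi e_i\|=\|L_n^T\mathbf 1\|/n\le\|L_n\|/\sqrt n$, while $\|\Pi e_i\|\to1$. Thus the least singular value of $\bar L_n$ tends to zero. $\square$

For chaotic oscillators, $0\notin\mathcal R$. By (iii), no family of the hierarchical optimal networks of Ref. [2], including oriented spanning trees, is uniformly stable at any coupling strength. Feedback loops are necessary, and they must be arranged so that (1) still holds.

## 5. Optimal Networks that Are Expanders

Our networks are specified as follows. Let $[d]=\{0,\dots,d-1\}$, and assign to each node $x$ a list of $d$ distinct nodes $x\cdot a$, $a\in[d]$. Node $x$ receives a link of unit weight from each $x\cdot a$ other than itself. Then
$$L=d(I-P),\qquad (Pf)(x)=\frac1d\sum_{a\in[d]}f(x\cdot a). \tag{6}$$
We call $x\to x\cdot a$ a *step*, and $x$ a *predecessor* of $x\cdot a$. Steps run against the direction of the links, so the out-degree of a node is at most its number of predecessors. If $\bar P^k=0$, then (1) holds with $\lambda=d$, and the Jordan blocks have size at most $k$.

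The nodes will be pairs $(h,w)$ of a *history* $h$ and a *register* $w\in\{0,1\}^b$. Bits are added modulo 2. The space of functions on the nodes is the orthogonal sum $W_0\oplus\cdots\oplus W_b$, where $W_0$ consists of the functions of $h$ alone and $W_k$, $k\ge1$, consists of the functions
$$f(h,w)=\varphi(h,w_1,\dots,w_{k-1})(-1)^{w_k},\qquad\|f\|^2=2^{b-k+1}\|\varphi\|^2. \tag{7}$$

Marcus, Spielman, and Srivastava [16] proved that every bipartite graph has a signing of its edges whose norm is at most the spectral radius of the universal covering tree. We use the following consequence.

**(MSS-I)** A bipartite graph with degrees at most $p$ on one side and at most $p'$ on the other has a signed biadjacency matrix of norm at most $\sqrt p+\sqrt{p'}$.

**Theorem 4.** *For every even $d\ge2$ and every $n\ge d$, there is an unweighted optimal network on $n$ nodes, with $\lambda=d$, in-degree at most $d$, and out-degree at most $2d$, such that*
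$$\|I-\bar L/d\|\le\frac{2+\sqrt2}{\sqrt d}.$$
*Its Jordan blocks have size at most $1+\log_2(n/d)$. If $n/d$ is a power of two, the out-degree is at most $d$ and the constant $2+\sqrt2$ can be replaced by $1+\sqrt2$.*

**Proof.** First let $n=d\,2^b$, with $h\in[d]$. Put $(h,w)\cdot a=(a,w')$, where
$$w'_1=\beta(h,a),\qquad w'_k=w_{k-1}+\epsilon_{h,a}(w_1,\dots,w_{k-2})\quad(2\le k\le b).$$
We now choose the bits $\beta$ and $\epsilon$.

By (MSS-I), there is a $(d/2)\times d$ matrix of signs with norm at most $\sqrt d+\sqrt{d/2}$. Stack it on its negative, and take the result as the matrix $\big((-1)^{\beta(h,a)}\big)$. Its norm is at most $(1+\sqrt2)\sqrt d$, and for each $a$ exactly half of the bits $\beta(h,a)$ are zero. It follows that every node has $d$ predecessors. The operator $P$ maps $W_0$ to the constants, and it maps $W_1$ into $W_0$ with norm at most $(1+\sqrt2)/\sqrt d$.

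Let $k\ge2$, and suppose that $\epsilon$ has been chosen for arguments of length less than $k-2$. Then the first $k-1$ bits $v$ of $w'$ are determined by $h$, $a$, and $u=(w_1,\dots,w_{k-2})$. For fixed $(h,a)$, the map $u\mapsto v$ is a bijection onto the words beginning with $\beta(h,a)$. Joining each $(h,u)$ to the resulting pairs $(a,v)$ gives a bipartite graph with degrees $d$ and $d/2$. Let $S_k$ be a signing given by (MSS-I), and let $(-1)^{\epsilon_{h,a}(u)}$ be its signs. For $f\in W_k$ as in (7),
$$(Pf)(h,w)=d^{-1}(S_k\varphi)(h,u)\,(-1)^{w_{k-1}}.$$
Thus $P$ maps $W_k$ into $W_{k-1}$ with norm at most $\sqrt2\,\|S_k\|/d\le(1+\sqrt2)/\sqrt d$.

It follows that $\bar P^{\,b+1}=0$. Since the images of $W_1,\dots,W_b$ are mutually orthogonal, we also have $\|\bar P\|\le(1+\sqrt2)/\sqrt d$.

If $d\,2^b<n<d\,2^{b+1}$, give each of $n-d\,2^b$ nodes $x$ a twin $x'$, with $x'\cdot a=x\cdot a$. For $r\ge1$, the $r$th power of the new averaging operator restricts a function to the old nodes, applies $P^r$, and copies the values to the twins. Hence its $(b+1)$th power maps every function to a constant. Copying multiplies the distance to the constants by at most $\sqrt2$, and out-degrees are now at most $2d$. $\square$

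The shift in the register makes $\bar P$ nilpotent for every choice of signs. The signs are therefore free to be used for making $\bar P$ small.

The bound also applies beyond the linear regime. Suppose that $\mathbf H(\mathbf x)=\mathbf x$ and that $(\mathbf x-\mathbf y)\cdot(\mathbf F(\mathbf x)-\mathbf F(\mathbf y))\le\kappa\|\mathbf x-\mathbf y\|^2$ for all $\mathbf x,\mathbf y$. Let $\mathbf e_i=\mathbf x_i-\bar{\mathbf x}$ be the deviations from the mean for a solution of (2). Since $\sum_i\mathbf e_i\cdot\mathbf F(\bar{\mathbf x})=0$,
$$\frac12\frac{d}{dt}\|\mathbf e\|^2\le\Big[\kappa-\sigma\big(d-(2+\sqrt2)\sqrt d\,\big)\Big]\|\mathbf e\|^2 .$$
For $d\ge12$, synchronization is thus global and monotone above a coupling threshold independent of $n$.

We next show that a bounded number of feedforward layers can be attached without changing the contraction rate.

**Lemma 5.** *Extend a core network with Laplacian $d(I-P)$ by at most $J$ layers of new nodes, each receiving total input $d$ from the core and from earlier layers. The core receives no new input. If $d(I-P')$ is the new Laplacian, then $\|\bar P'^{\,r+J}\|\le\|P'\|^J\|\bar P^r\|$ for all $r\ge0$.*

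**Proof.** Let $\|f\|=1$. On the core, $P'^rf$ equals a constant $c$ plus a function $e$ with $\|e\|\le\|\bar P^r\|$. For any $g$, the function $P'^Jg$ depends only on the values of $g$ on the core. Extending $e$ by zero, we get $P'^{r+J}f=c\mathbf 1+P'^Je$. $\square$

In particular, such an extension preserves optimality. This lets us answer the first question of Section 3 with almost as few links as a spanning tree.

**Corollary 6.** *Suppose that $\mathcal R$ is convex with nonempty interior and that $0<\alpha_1<\alpha_2<\infty$. For every small $\varepsilon>0$, there is a family of optimal networks, defined for all large $n$, with bounded degree and at most $(1+\varepsilon)n$ links, that is uniformly stable whenever $\alpha_1+\varepsilon\le\sigma\lambda\le\alpha_2-\varepsilon$.*

**Proof.** The region $\mathcal R$ is convex and symmetric about the real axis, so its interior contains $[\alpha_1+\varepsilon,\alpha_2-\varepsilon]$. For large even $d$, it contains the closed disc of radius $\alpha(2+\sqrt2)/\sqrt d$ around each point $\alpha$ of this interval. Take a core of $\lfloor\varepsilon n/d\rfloor$ nodes from Theorem 4. Give each remaining node one link of weight $d$ from the core, spreading these links evenly. By Lemma 5 and (3), $\Sigma$ lies in the disc $|1-z/d|\le(2+\sqrt2)/\sqrt d$. Theorem 2 now applies. $\square$

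## 6. Signings of Graded Digraphs

Theorem 4 misses the bound of Theorem 3 by a constant factor, in part because every shift costs a factor $\sqrt2$. To close the gap we will shift only rarely, which requires control of long products between shifts.

Call a digraph *graded* if some integer function on its vertices increases by one along every arc. We use the comparison theorem of Ref. [17, Section 1.4].

**(MSS-II)** Let $v_1,\dots,v_m$ be independent, finitely supported random vectors. The expected characteristic polynomial of $\sum_iv_iv_i^T$ has only real roots. With positive probability, the least eigenvalue of this sum is at least the least of those roots.

**Lemma 7.** *Let $\theta>1/\sqrt d$. Every finite simple graded digraph with in- and out-degrees at most $d$ has a signed adjacency matrix $S$ such that*
$$\|(S/d)^j\|\le\Big(1-\frac1{\theta\sqrt d}\Big)^{-3/2}\theta^j\qquad\text{for all }j\ge0.$$

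**Proof.** Put $z=1/(d\theta)$ and $x=z\sqrt d<1$. Give the arcs independent uniform signs, and let $M=I-zS$. The digraph is acyclic, so $\det M=1$ and $M^{-1}=\sum_jz^jS^j$. The Cauchy–Binet formula gives
$$\det(M^TM-yI)=\sum_{|U|=|V|}(-y)^{|U|}\big[\det(M^{-1})_{U,V}\big]^2,$$
where $U$ and $V$ range over sets of vertices.

By the Lindström–Gessel–Viennot lemma [20], the minor $\det(M^{-1})_{U,V}$ is a sum over systems of vertex-disjoint directed paths from $U$ to $V$, with paths of length zero allowed. Each system contributes the product of the entries of $zS$ along its arcs, times the sign of a permutation. Different systems from $U$ to $V$ have different arc sets, so cross terms vanish in expectation. Therefore $\mathbb E\det(M^TM-yI)$ is the value, at the full vertex set, of
$$\Xi(X)=\sum_{\mathcal P}\ \prod_{\pi\in\mathcal P}\big(-y\,z^{2|\pi|}\big).$$
Here $\mathcal P$ ranges over sets of vertex-disjoint paths inside $X$, and $|\pi|$ is the number of arcs of $\pi$.

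Let $0\le y\le(1-x)^3$. We claim that $\Xi(X)\ge x\,\Xi(X\setminus v)>0$ for all $v\in X$. We use induction on $|X|$, as is usual for polymer partition functions [21], starting from $\Xi(\emptyset)=1$. Separating the path through $v$ gives
$$\Xi(X)=\Xi(X\setminus v)-y\sum_{\pi\ni v}z^{2|\pi|}\,\Xi(X\setminus\pi).$$
By induction, $\Xi(X\setminus\pi)\le x^{-|\pi|}\,\Xi(X\setminus v)$. At most $(j+1)d^j$ paths with $j$ arcs pass through $v$, and $dz^2=x^2$. Hence
$$\frac{\Xi(X)}{\Xi(X\setminus v)}\ge1-y\sum_{j\ge0}(j+1)x^j=1-\frac y{(1-x)^2}\ge x,$$
which proves the claim. Clearly $\Xi>0$ for $y<0$ as well.

The expected characteristic polynomial of $M^TM$ thus has no root in $(-\infty,(1-x)^3]$. The rows of $M$ are independent, so (MSS-II) gives a signing with $\|M^{-1}\|\le(1-x)^{-3/2}$.

Because of the grading, $e^{i\phi}S$ is conjugate to $S$ by a diagonal unitary matrix for every real $\phi$. The same bound therefore holds for $(I-ze^{i\phi}S)^{-1}$, and hence for its Fourier coefficients $z^jS^j=\theta^{-j}(S/d)^j$. $\square$

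## 7. Optimal Networks that Attain the Limits

We need a rule for deciding when to shift. It must depend only on a bounded number of recent letters, and it must call for a shift along every long walk. Shifts should also be far apart. This last requirement cannot be met on periodic sequences, which we treat separately, as in Krieger's marker lemma [18].

Fix $q\ge1$, and call a word *periodic* if it has a period at most $q$. In a two-sided sequence over $[d]$, let $B_i$ be the block of $3q$ letters ending at position $i$. Order blocks lexicographically. Position $i$ has

- type $\mathsf Z$ if $B_i$ is periodic;
- type $\mathsf M$ if it does not have type $\mathsf Z$, and $B_{i-q}>B_j$ for all $j\ne i-q$ with $i-2q\le j\le i$;
- type $\mathsf U$ otherwise.

The type depends only on the $5q$ letters ending at $i$.

**Lemma 8.** *Let $Q=2qd^{3q}+1$.*

*(i) Positions of type $\mathsf M$ are more than $q$ apart.*

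*(ii) If positions $i<i'\le i+q$ have type $\mathsf Z$, then any periodic word of length at least $3q$ ending at $i$ continues with the same period up to $i'$. In particular, all positions in between have type $\mathsf Z$, and the letters up to $i'$ are determined by $B_i$.*

*(iii) No $Q$ consecutive positions all have type $\mathsf U$.*

**Proof.** If (i) failed, each of two blocks would be larger than the other.

For (ii), the periodic word overlaps $B_{i'}$ in at least $2q$ letters. By the theorem of Fine and Wilf [22], two sequences with periods $p$ and $p'$ that agree at $p+p'$ consecutive positions are identical. Apply this to the periodic extensions of the two words.

For (iii), start at the middle position, and move to a larger block within distance $q$ for as long as there is one. After fewer than $d^{3q}$ moves we stop at some $j$. If $B_j$ is strictly larger than all other blocks within distance $q$, then $j+q$ has type $\mathsf M$ or $\mathsf Z$. Otherwise $B_j$ equals a translate of itself by at most $q$ positions, so $j$ has type $\mathsf Z$. Both $j$ and $j+q$ are among the $Q$ positions. $\square$

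We can now prove the main result.

**Theorem 9.** *Let $d\ge2$ be an integer and let $\rho>1/\sqrt d$. There are constants $K$ and $n_0$, depending only on $d$ and $\rho$, with the following property. For every $n\ge n_0$, there is an unweighted network on $n$ nodes, with in-degree at most $d$ and out-degree at most $d+1$, such that*
$$\lambda_2=\cdots=\lambda_n=d\qquad\text{and}\qquad\|(I-\bar L/d)^r\|\le K\rho^r\quad\text{for all }r\ge0. \tag{8}$$
*Its Jordan blocks have size $O(\log n)$. The uniform spectrum of this family lies in the disc $|z-d|\le\rho d$.*

**Proof.** We may assume that $\rho<1$. Fix $\theta\in(1/\sqrt d,\rho)$ and $\delta\in(0,1)$ with $\theta(1+\delta)^2\le\rho$. Choose $C_0\ge1$ at least as large as the constant in Lemma 7, and such that
$$\sqrt{2(j+1)}\,d^{-j/2}\le C_0\theta^j\qquad(j\ge0). \tag{9}$$
Put $D=6C_0/(\theta\delta)$, and then choose $q$ so large that $D^{4/q}\le1+\delta$. Let $\ell=Q+5q$.

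*Step 1: The core network.* The nodes are the pairs $(h,w)$ with $h\in[d]^\ell$ and $w\in\{0,1\}^b$, where $b\ge1$. Put $h\cdot a=(h_2,\dots,h_\ell,a)$. The type of $h$ is the type of its last position.

Let $p(h)$ be the length of the longest periodic suffix of $h$. Then $h$ has type $\mathsf Z$ exactly when $p(h)\ge3q$, and always $p(h\cdot a)\le p(h)+1$. If both $h$ and $h\cdot a$ have type $\mathsf Z$, Lemma 8(ii) gives
$$p(h\cdot a)=\min\{p(h)+1,\ell\}. \tag{10}$$

Call $h$ *shifting* if it has type $\mathsf M$ or if $p(h)\in\{3q,\ell\}$. Define $(h,w)\cdot a=(h\cdot a,w')$ by three rules:

(a) If $h\cdot a$ is shifting, then $w'=(h_1\bmod2,\,w_1,\dots,w_{b-1})$.

(b) If $h$ and $h\cdot a$ both have type $\mathsf U$, then $w_k'=w_k+\epsilon_{h,a}(w_1,\dots,w_{k-1})$ for all $k$. The bits $\epsilon$ are chosen in Step 3.

(c) Otherwise, $w'=w$.

Rules (b) and (c) permute the registers, so a node with a non-shifting history has $d$ predecessors. A node with a shifting history has at most $2\lceil d/2\rceil\le d+1$. Thus $P$ has row sums $1$ and column sums at most $(d+1)/d$, which gives $\|P\|\le2$.

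*Step 2: Optimality.* Every walk of $\ell+Q$ steps uses rule (a). Indeed, if its histories keep type $\mathsf Z$ during the first $\ell$ steps, then $p$ reaches $\ell$ by (10). Otherwise the walk is at a history of another type by that time. By Lemma 8(iii), within $Q$ further steps it enters type $\mathsf M$, or it enters type $\mathsf Z$ from another type. In the latter case $p=3q$ on entry.

Now apply the same word to two nodes. After $\ell$ letters their histories agree. From then on, the length of the common prefix of their registers never decreases, and each use of rule (a) increases it until it equals $b$. So every word of length $k=\ell+b(\ell+Q)$ sends all nodes to a single node. Hence $P^k$ has identical rows, and $\bar P^k=0$.

*Step 3: Walks of type $\mathsf U$.* Let $E_\tau$ be the projection onto functions supported on histories of type $\tau$. Let $\Pi_*$ be the orthogonal projection onto $W_1\oplus\cdots\oplus W_b$, and put $T=\Pi_*P\Pi_*$. Each $E_\tau$ commutes with $\Pi_*$. Since $PW_0\subset W_0$, we also have $\Pi_*P=T$.

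We choose the bits $\epsilon$ in order of the length of their argument. Once they are fixed for lengths less than $k-1$, rule (b) defines a simple digraph on the pairs $(h,u)$, with $h$ of type $\mathsf U$ and $u\in\{0,1\}^{k-1}$. Its in- and out-degrees are at most $d$. It is graded by the distance from the end of $h$ back to the last position not of type $\mathsf U$. This distance is determined by $h$, by Lemma 8(iii) and the choice of $\ell$.

Let $S_k$ be the signing of this digraph given by Lemma 7, and let $(-1)^{\epsilon_{h,a}(u)}$ be its signs. The operator $E_{\mathsf U}PE_{\mathsf U}$ preserves $W_k$ and acts on the coefficient $\varphi$ in (7) as $S_k/d$. Since the spaces $W_k$ are orthogonal,
$$\|(E_{\mathsf U}TE_{\mathsf U})^j\|\le C_0\theta^j. \tag{11}$$

*Step 4: Walks of type $\mathsf Z$.* By Lemma 8(ii), each row of $(E_{\mathsf Z}PE_{\mathsf Z})^j$ has at most one nonzero entry, equal to $d^{-j}$. To count the entries in a column, we trace backward the walks that stay in type $\mathsf Z$.

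A node with $p<\ell$ that has a predecessor of type $\mathsf Z$ has $p>3q$ by (10). It is non-shifting, so it has $d$ predecessors, and those of type $\mathsf Z$ again have $p<\ell$. A node with $p=\ell$ has at most $d+1$ predecessors. At most two of them have $p=\ell$, because the first letter of a periodic history is determined by its other letters, by the Fine–Wilf theorem. A column therefore has at most
$$2^j+\sum_{i=0}^{j-1}2^i(d+1)d^{j-1-i}\le2(j+1)d^j$$
nonzero entries. Distinct columns have disjoint supports, so the norm is at most $\sqrt{2(j+1)}\,d^{-j/2}$. For $j\ge1$ we have $(E_{\mathsf Z}TE_{\mathsf Z})^j=\Pi_*(E_{\mathsf Z}PE_{\mathsf Z})^j$, and (9) gives
$$\|(E_{\mathsf Z}TE_{\mathsf Z})^j\|\le C_0\theta^j. \tag{12}$$

*Step 5: Arbitrary walks.* Expand
$$T^r=\sum_{\tau_0,\dots,\tau_r}E_{\tau_0}TE_{\tau_1}T\cdots TE_{\tau_r}.$$
The projection $\Pi_*$ does not mix histories. A term therefore vanishes unless $\tau_0,\dots,\tau_r$ are the types of consecutive positions in some sequence.

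Split such a list into maximal runs of equal types. By Lemma 8, there are at most $r/q+1$ runs of type $\mathsf M$, each of length one, and at most $r/q+1$ runs of type $\mathsf Z$. So the total number $m$ of runs is at most $4r/q+5$.

A run with $j$ internal steps contributes a factor of norm at most $C_0\theta^j$, by (11) and (12). Each of the $m-1$ steps between runs contributes at most $2$. The term thus has norm at most
$$C_0^m\,2^{m-1}\theta^{r-m+1}\le\theta^r(2C_0/\theta)^m.$$
There are at most $3^m\binom r{m-1}$ lists with $m$ runs. Since $6C_0/\theta=\delta D$,
$$\|T^r\|\le\theta^r\sum_{1\le m\le4r/q+5}\binom r{m-1}\delta^mD^m\le\theta^r(1+\delta)^rD^{4r/q+5}\le D^5\rho^r .$$

For any $f$, the function $P^rf$ is the sum of $T^r\Pi_*f$ and an element of $W_0$. Since $P^\ell$ maps $W_0$ to the constants, $\|\bar P^{\,r+\ell}\|\le2^\ell D^5\rho^r$. The powers below $\ell$ have norm at most $2^\ell$. This proves (8) for $n=d^\ell2^b$, with a constant independent of $b$.

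*Step 6: Other sizes.* For large $n$, choose $b$ with $d^\ell2^b\le n<d^\ell2^{b+1}$. We may assume that $N=\lfloor2^b/d\rfloor\ge d$. Arrange the remaining nodes in layers of size $N$, the last possibly smaller. There are at most $J=2d^{\ell+1}$ layers.

Fix a history that ends in a $1$ followed by $3q+1$ zeros. It has $p=3q+1$, so it is non-shifting. Let the nodes of the first layer receive input from disjoint sets of $d$ core nodes with this history. Let node $i$ of each later layer receive input from nodes $i,\dots,i+d-1$ modulo $N$ of the preceding layer. All out-degrees remain at most $d+1$, and the averaging operator still has norm at most $2$. Lemma 5 now gives (8) and the bound on the Jordan blocks. The statement about the uniform spectrum follows from (3). $\square$

By Theorem 3(i), no family with in-degree at most $d$ satisfies the inequality in (8) with $\rho<1/\sqrt d$. For two standard coupling schemes, this settles the second question of Section 3.

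**Corollary 10.** *Let $d\ge2$, and let $\Lambda_0=\Lambda(0)>0$ be the Lyapunov exponent of an isolated oscillator.*

*(i) For maps with $\mathbf H=\mathbf F$, a family with in-degree at most $d$ that is uniformly stable at some $\sigma$ exists if and only if*
$$d>e^{2\Lambda_0}.$$

*(ii) For flows with $\mathbf H(\mathbf x)=\mathbf x$, such a family, with coupling cost $\sigma L_{ii}\le c$ at every node, exists if and only if*
$$c>\frac{\Lambda_0}{1-1/\sqrt d}.$$

*In both cases, whenever the inequality holds, the networks can be chosen unweighted and optimal, with out-degree at most $d+1$. They remain uniformly stable under perturbations of the Laplacian up to a norm independent of $n$.*

**Proof.** In case (i), $\Phi(\alpha,t)=(1-\alpha)^t\Phi(0,t)$, so $\mathcal R$ is the open disc $|1-\alpha|<e^{-\Lambda_0}$. Necessity follows from Theorem 2 and Theorem 3(i) with $c=1/\sigma$. For sufficiency, use Theorems 2 and 9 with $\sigma=1/d$ and $1/\sqrt d<\rho<e^{-\Lambda_0}$.

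In case (ii), $\Phi(\alpha,t)=e^{-\alpha t}\Phi(0,t)$, so $\mathcal R$ is the half-plane $\mathrm{Re}\,\alpha>\Lambda_0$. Necessity follows from Theorem 2 and Theorem 3(ii) with $\mu=c/\sigma$. For sufficiency, take $\sigma=c/d$ and $\rho>1/\sqrt d$ with $c(1-\rho)>\Lambda_0$. $\square$

For a typical orbit of the fully chaotic logistic map, $\Lambda_0=\ln2$. Five inputs per node thus suffice on optimal networks of every large size, while four do not suffice in any family.

## 8. Concluding Remarks

The spectral condition of Nishikawa and Motter can be met exactly in sparse networks whose transients and structural tolerance do not deteriorate with size. For the thresholds in Corollary 10, imposing the condition costs nothing. The Jordan blocks of these networks grow without bound while their transients stay bounded, so block size alone does not measure fragility. A master node, by contrast, rules out uniform stability of chaotic oscillators in the absence of hubs.

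The results have some limitations. Errors are measured in the Euclidean norm, and apart from the remark after Theorem 4, stability means linear stability. The constants $K$ and $n_0$ in Theorem 9 are very large, so that theorem locates the threshold rather than giving a practical design. Theorem 4 has small constants and applies at every size $n\ge d$. In both constructions, the signs come from existence theorems.

Two questions remain. The first is the best constant in the one-step bound of Theorem 4, which we have only placed between $1$ and $2+\sqrt2$. The second is the exact degree threshold for a stability region of arbitrary shape, and whether optimal networks always attain it.
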